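\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem} \setlist{noitemsep,topsep=2pt}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\I}{\mathcal{I}}
\newcommand{\res}{\!\restriction\!}
\newcommand{\lex}{\leq_{\mathrm{lex}}}

\title{\textbf{A short proof that Ramsey ideals are Ramsey\\ in every finite dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Cano, Di Prisco, and Uzc\'ategui-Aylwin recently proved that an ideal $\I$ on $\omega$ with the property $\I^+\longrightarrow(\I^+)^2_2$ satisfies $\I^+\longrightarrow(\I^+)^n_k$ for all finite $n$ and $k$. We give a short proof that starts from the definition and quotes no other result. Two explicit colorings of pairs carry the induction from one dimension to the next. The same argument proves their theorem on almost homogeneous sets for countably many colorings.

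\smallskip

\noindent\textit{Key words and phrases:} Ramsey ideals, coideals, partition relations.

\smallskip

\noindent\textit{2020 Mathematics Subject Classification:} 03E02, 03E05, 05D10.
\end{abstract}

\section{Introduction}

An ideal on the natural numbers supplies a notion of largeness, and one may ask of any partition theorem whether its homogeneous sets can be chosen large in that sense. This question leads to the selective ideals of Mathias \cite{Mathias}, the semiselective ideals of Farah \cite{Farah}, and several related classes (see \cite{Hrusak} for a survey).

\medskip

For Ramsey's theorem \cite{Ramsey}, the question can be asked separately in each dimension. The ideals that pass the test for pairs and two colors are called Ramsey. Filip\'ow, Mro\.zek, Rec{\l}aw, and Szuca \cite[Section 4]{FMRS}, and later Hru\v{s}\'ak, Meza-Alc\'antara, Th\"ummel, and Uzc\'ategui \cite[Question 5.6]{HMTU}, raised the problem of whether higher dimensions give a smaller class. The difficulty is that the usual induction on the dimension shrinks a set infinitely many times, whereas a decreasing sequence of sets outside a Ramsey ideal may have all of its pseudo-intersections in the ideal.

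\medskip

Cano, Di Prisco, and Uzc\'ategui-Aylwin settled the problem in \cite[Theorem 3.13]{CDU}: every finite dimension $n\geq2$ gives the same class. Their proof is the only earlier one known to us. It begins with a characterization of Ramsey ideals from \cite{FMRS}, derives a diagonalization principle for finitely branching trees of partitions, and then encodes the given coloring in such a tree.

\medskip

The proof given here needs none of these intermediate results. Given a coloring of $(n+1)$-sets, a first coloring of pairs makes its values stabilize as the largest element tends to infinity. The induction hypothesis makes the limit constant, and a second coloring of pairs removes the sets whose color differs from the limit. The ingredients are familiar. The first coloring is of Sierpi\'nski's type \cite{Sierpinski}, and we use it as Hirschfeldt and Shore do to obtain cohesive sets from monotone sequences \cite[Proposition 2.10]{HS}. Making a coloring stable before homogenizing it is the approach of Cholak, Jockusch, and Slaman \cite{CJS}. Our contribution is the direct argument that combines these ideas; the theorems themselves belong to \cite{CDU}.

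\medskip

In Section \ref{sec:ideals}, we fix the notation and the definitions.

\medskip

In Section \ref{sec:main}, we prove the main result, Theorem \ref{main}, and then adapt the proof to countably many colorings.

\medskip

In Section \ref{sec:remarks}, we compare the argument with the original one and with other earlier work.

\section{Ideals and partition relations}
\label{sec:ideals}

This section contains all the notions that the proofs require.

\medskip

We write $[A]^n$ for the set of $n$-element subsets of $A$, and we identify $k\in\omega$ with $\{0,\dots,k-1\}$. For $A\subseteq\omega$ and $h\in\omega$, put $A/h=\{y\in A: y>h\}$. An \textit{ideal} on $\omega$ is a family $\I$ of subsets of $\omega$ that is closed under subsets and finite unions, contains every finite set, and does not contain $\omega$. The subsets of $\omega$ outside $\I$ are called \textit{positive}; in particular, they are infinite. They form the family $\I^+$, and $\I^+\res A$ denotes the family of positive subsets of $A$.

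\begin{definition}
For an ideal $\I$ on $\omega$ and integers $n,k\geq1$, the relation
\[
\I^+\longrightarrow(\I^+)^n_k
\]
means that whenever $A\in\I^+$ and $\pi:[A]^n\to k$, some $H\in\I^+\res A$ is \textit{homogeneous} for $\pi$, that is, $\pi$ is constant on $[H]^n$. When this holds for $n=k=2$, the ideal is called \textit{Ramsey}.
\end{definition}

For sequences $u,v$ of natural numbers of the same length, finite or $\omega$, we write $u\lex v$ if $u=v$ or if $u(i)<v(i)$ at the first coordinate $i$ where they differ. This is a linear order, and $u\lex v$ implies $u\res\ell\lex v\res\ell$ for every $\ell$. \textit{Monotone} means nondecreasing or nonincreasing.

\section{Ramsey ideals in higher dimensions}
\label{sec:main}

We treat one coloring first, and countably many afterwards.

\subsection{Homogeneous sets for one coloring}

\begin{theorem}[{\cite[Theorem 3.13]{CDU}}] \label{main}
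For every ideal $\I$ on $\omega$, these two conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is a Ramsey ideal.
\item[(b)] $\I^+\longrightarrow(\I^+)^n_k$ for all integers $n,k\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
$[\text{(b)}\Longrightarrow\text{(a)}]$. Take $n=k=2$.

\medskip

$[\text{(a)}\Longrightarrow\text{(b)}]$. Fix $k$ and argue by induction on $n\geq1$. The case $n=1$ holds because $\I$ is closed under finite unions. Assume the relation for $n$, and let $A\in\I^+$ and $\pi:[A]^{n+1}\to k$.

\medskip

\textit{Step 1: passing to a limit.} List $[A]^n$ as $\{t_i:i\in\omega\}$. For $y\in A$, define $w_y\in k^\omega$ by $w_y(i)=\pi(t_i\cup\{y\})$ if $y\notin t_i$, and $w_y(i)=0$ otherwise. Color each pair $x<y$ from $A$ according to whether $w_x\lex w_y$. By (a), there is $B\in\I^+\res A$ such that $(w_y)_{y\in B}$ is monotone. For each $i$, the sequence $(w_y\res(i+1))_{y\in B}$ is then monotone and takes finitely many values, so it is eventually constant. Hence, for every $t\in[B]^n$ there is $\phi(t)<k$ such that
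\begin{equation}\label{limit}
\pi(t\cup\{y\})=\phi(t)\quad\text{for all sufficiently large }y\in B.
\end{equation}
By the induction hypothesis, there is $C\in\I^+\res B$ such that $\phi$ has a constant value $j$ on $[C]^n$.

\medskip

\textit{Step 2: removing the exceptions.} Call a pair $x<y$ from $C$ \textit{bad} if
\[
\pi(t\cup\{y\})\neq j\quad\text{for some }t\in[C]^n\text{ with }\max t=x.
\]
By (a), there is $H\in\I^+\res C$ in which either every pair is bad or no pair is bad. Let $x=\min H$. Only finitely many $t\in[C]^n$ have maximum $x$, so by \eqref{limit} the pair $x<y$ is not bad once $y\in H$ is large enough. Thus no pair from $H$ is bad. It follows that $\pi(s)=j$ for every $s\in[H]^{n+1}$, since otherwise the two largest elements of $s$ would form a bad pair.
\end{proof}

\subsection{Almost homogeneous sets for a sequence of colorings}

In \cite{CDU}, trees of partitions are also used to handle countably many colorings at once. The two steps above suffice for this purpose too. An infinite set $H$ is \textit{almost homogeneous} for a coloring if one of its tails $H/h$ is homogeneous for it.

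\begin{theorem}[{\cite[Theorem 3.16]{CDU}}] \label{countable}
For every ideal $\I$ on $\omega$, these two conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is a Ramsey ideal.
\item[(b)] Given $n\geq1$, $A\in\I^+$, and colorings $\pi_m:[A]^n\to k_m$ with $k_m$ finite for each $m\in\omega$, some $H\in\I^+\res A$ is almost homogeneous for every $\pi_m$.
\end{itemize}
\end{theorem}

\begin{proof}
$[\text{(b)}\Longrightarrow\text{(a)}]$. Use a constant sequence of colorings, and note that tails of positive sets are positive.

\medskip

$[\text{(a)}\Longrightarrow\text{(b)}]$. We use induction on the dimension. Let $n\geq0$, $A\in\I^+$, and $\pi_m:[A]^{n+1}\to k_m$ for $m\in\omega$. List $\omega\times[A]^n$ as $\{(m_i,t_i):i\in\omega\}$. For $y\in A$, put $w_y(i)=\pi_{m_i}(t_i\cup\{y\})$ if $y\notin t_i$, and $w_y(i)=0$ otherwise. Each coordinate still takes finitely many values. Hence Step 1 gives $B\in\I^+\res A$ and colorings $\phi_m:[B]^n\to k_m$ such that, for each $m$ and $t$, we have $\pi_m(t\cup\{y\})=\phi_m(t)$ for all sufficiently large $y\in B$. When $n=0$, this says that $B$ is almost homogeneous for every $\pi_m$, which proves the base case.

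\medskip

When $n\geq1$, the induction hypothesis gives $C\in\I^+\res B$ and numbers $h_m\geq m$ such that $\phi_m$ has a constant value $j_m$ on $[C/h_m]^n$. Call a pair $x<y$ from $C$ bad if $\pi_m(t\cup\{y\})\neq j_m$ for some $m$ and some $t\in[C/h_m]^n$ with $\max t=x$. For fixed $x$, only finitely many $(m,t)$ are involved, because $m\leq h_m<x$. As in Step 2, some $H\in\I^+\res C$ therefore has no bad pair. Then each $\pi_m$ has the constant value $j_m$ on $[H/h_m]^{n+1}$.
\end{proof}

\section{Remarks on the proof}
\label{sec:remarks}

The results mentioned in this section serve only for comparison, and none of them was used above.

\subsection{Relation to earlier arguments}

Recall that an ideal is $q^+$ if every partition of a positive set into finite pieces has a positive partial selector. It is h-FinBW if every bounded real sequence indexed by a positive set converges along a positive subset. The original proof of Theorem \ref{main} has the following stages.
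\begin{enumerate}
\item A Ramsey ideal is $q^+$ and h-FinBW, by \cite[Theorem 3.16]{FMRS}.
\item The property h-FinBW is transferred to compact metrizable spaces. This gives, in each finitely branching tree of partitions, a branch with a positive pseudo-intersection \cite[Proposition 3.7 and Lemma 3.10]{CDU}.
\item A partition into intervals, the property $q^+$, and a parity argument turn the pseudo-intersection into a diagonalization \cite[Proposition 3.12]{CDU}.
\item A tree with $2^{\binom{n+\ell}{n}}$ successors at each node of level $\ell$ is built from the coloring. A diagonalization is thinned by a further coloring of pairs, after which the induction hypothesis applies \cite[Theorem 3.13]{CDU}.
\item A separate induction increases the number of colors \cite[Fact 3.2]{CDU}.
\end{enumerate}

\medskip

Both proofs lower the dimension in the classical way, by making the color of a set independent of its largest element, and both achieve this through convergence and thinning. The saving has two sources. First, Step 1 compares the sections of $\pi$ themselves, for any number of colors, so no tree or auxiliary space is needed. Second, Step 2 never arranges a rate of convergence, as a diagonalization does. It lets the wrongly colored sets define the coloring of pairs, and only the finiteness of the exceptions matters.

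\medskip

Besides the sources named in the introduction, each step has precedents in the theory of ideals. Step 1 is a discrete form of the passage from homogeneous sets to monotone, and hence convergent, subsequences in \cite[Fact 3.1]{FMRS}. The lexicographic version appears in \cite[Section 3]{Pelayo}, where it shows that topologically represented ideals are not Ramsey. Step 2 is related to the thinning in stage 4 above, and to \cite[Subsection 5.3]{CDU}, where a coloring of pairs is used to avoid a sparse family of triples.

\subsection{One coloring of pairs does not suffice}

The coloring in Step 2 depends on the homogeneous set found in Step 1, and some dependence of this kind is unavoidable. By \cite[Theorem 6.6]{LOU}, as stated in \cite[Subsection 5.2]{CDU}, there is an ideal for which every finite coloring of $[\omega]^2$ has a positive homogeneous set, while some $\pi:[\omega]^3\to2$ has none. Consequently, every finite coloring of $[\omega]^2$ has an infinite homogeneous set that is not homogeneous for this $\pi$. So, already for triples, Theorem \ref{main} cannot be proved by finding a single finite coloring of pairs whose infinite homogeneous sets are all homogeneous for the given coloring.

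\end{document}
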